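\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\QZ}{\mathsf{QZ}}
\newcommand{\Seq}{\mathsf{Seq}}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ni}{\mathbb{N}_\infty}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{On Coalgebra with Function Spaces}
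\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in $\mathsf{ZFC}$ that there is a cartesian closed category, not a preorder, in which every endofunctor has an initial algebra and a terminal coalgebra. It is the category $\QZ$ of quasi-zero-dimensional qcb-spaces, which has all countable limits and colimits. The reason is a stronger property: every functor $\QZ^\op\times\QZ\to\QZ$ has an end and a coend. No continuity, realizability or preservation property of the functors is assumed. Initial algebras and terminal coalgebras are given exactly by their polymorphic encodings, and over nonempty spaces all dinatural transformations compose. We also prove that every functor on countably based Scott domains and strict maps is locally continuous, so that this category is algebraically compact with respect to all endofunctors.
\end{abstract}

\maketitle

\section{Introduction: Function Spaces at No Cost}

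Peter Freyd~\cite{F} called a category \emph{algebraically complete} if each of its endofunctors has an initial algebra. The dual property asks for terminal coalgebras. Ji\v{r}\'{\i} Ad\'{a}mek, Stefan Milius and Ji\v{r}\'{\i} Velebil~\cite{AMV} showed that the category of classes has both properties. Further algebraically complete categories are formed by sets or vector spaces of bounded size~\cite{AK}, by Hilbert spaces of bounded dimension with contractions~\cite{B}, and by suitable categories of $G$-sets and nominal sets~\cite{A}.

None of these categories is cartesian closed. Function spaces bring with them the endofunctor $X\mapsto 2^{2^X}$, which has no fixed point among sets. This is also the obstacle behind John Reynolds' theorem that polymorphism has no set-theoretic model~\cite{R,RP}. The established way around it is to change the meaning of ``every functor''. Martin Hyland's small complete category~\cite{H}, for instance, has initial algebras for the functors internal to the effective topos, that is, for the realizable ones.

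We show that one can keep function spaces, classical logic and \emph{all} functors at the same time. The category that does this,
\[
\QZ,
\]
was introduced by Matthias Schr\"oder~\cite{S2} for the purposes of computable analysis. It is an essentially small, cartesian closed, full subcategory of Hausdorff spaces with countable limits and colimits. It contains the countable discrete spaces, all subspaces of the Cantor space, and the Kleene--Kreisel spaces of continuous functionals. By a classical argument of Freyd, such a category cannot be complete. Nevertheless, it has all ends indexed by itself.

\begin{theorem}\label{main}
\mbox{}
\begin{enumerate}
\item For every $n\in\N$, every functor $(\QZ^n)^\op\times\QZ^n\to\QZ$ has an end and a coend.
\item Every endofunctor $F$ of $\QZ$ has an initial algebra and a terminal coalgebra. They are carried by
\[
\mu F=\int_X X^{(X^{FX})}
\qquad\text{and}\qquad
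\nu F=\int^X (FX)^X\times X .
\]
\item Dinatural transformations between arbitrary $\QZ$-valued functors of nonempty spaces are closed under composition.
\end{enumerate}
\end{theorem}

As far as we know, the only cartesian closed categories previously known to have (1), or even to be algebraically complete in the literal sense, were preorders. The closest earlier results concern realizability: the model of Bainbridge, Freyd, Scedrov and Scott~\cite{BFSS} uses realizable functors and realizable dinatural transformations on partial equivalence relations. Realizability also underlies the treatment of polymorphism for qcb-spaces by Battenfeld, Schr\"oder and Simpson~\cite{BSS}.

The proof of (1) rests on three facts. Every functor acts continuously on hom-spaces. Every space can be approximated by finite ones. And any continuum many nonempty spaces are retracts of a single space. By the first two, a wedge is determined by its components at finite spaces, so there are at most continuum many candidates for its elements. By the third, one space suffices to rule out all the false candidates.

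We work in $\mathsf{ZFC}$ and write $\cc=2^{\aleph_0}$.

\section{The Category $\QZ$}\label{sec:qz}

The category $\Seq$ of sequential spaces is complete, cocomplete and cartesian closed. Its colimits are the topological ones. Products and subspaces will always be formed in $\Seq$; they have the same convergent sequences as the topological ones. An \emph{embedding} is an isomorphism onto a subspace, that is, a continuous injection which reflects convergence of sequences. In the exponential $Y^X$ we have $f_n\to f$ iff
\[
f_{n_k}(x_k)\to f(x)\quad\text{whenever } n_k\to\infty \text{ and } x_k\to x .
\]

\begin{notation}
The space $\N$ is discrete, and $\Ni=\N\cup\{\infty\}$ is its one-point compactification. Thus a morphism $\Ni\to X$ is a convergent sequence together with its limit. For $s,t$ in the Cantor space $2^\N$ we denote by $d(s,t)\in\Ni$ the length of their longest common prefix. The map $d$ is continuous, and $d(s,t)=\infty$ iff $s=t$.
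\end{notation}

A \emph{pseudobase} of a space is a collection of subsets such that, whenever $x_n\to x$ and $O$ is an open neighbourhood of $x$, some member $P\subseteq O$ contains $x$ and almost all $x_n$. A \emph{qcb$_0$-space} is a sequential $T_0$-space with a countable pseudobase. We use the following standard facts; see~\cite{S1,BSS} or the survey~\cite{S3}.
\begin{enumerate}
\item[(Q1)] The qcb$_0$-spaces are closed in $\Seq$ under subspaces, countable products, countable coproducts and exponentials.
\item[(Q2)] Every qcb$_0$-space is a topological quotient of a subspace of $2^\N$. In particular, it has at most $\cc$ points.
\end{enumerate}

\begin{definition}[\cite{S2}]
$\QZ$ is the full subcategory of $\Seq$ on the Hausdorff qcb$_0$-spaces which satisfy
\begin{enumerate}
\item[(Z)] if every clopen set containing $x$ contains almost all $x_n$, then $x_n\to x$.
\end{enumerate}
From now on, \emph{space} means an object of $\QZ$. The full subcategory of nonempty spaces is denoted by $\QZ_+$.
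\end{definition}

\begin{remark}\label{network}
Apply (Z) and the pseudobase property to constant sequences. We see that clopen sets separate points, and that every open set is a union of members of the countable pseudobase. The latter has two consequences.
\begin{enumerate}
\item Every intersection of clopen sets is an intersection of countably many of them.
\item No space contains points $y_t$ and open sets $O_t$, for $t\in 2^\N$, such that $y_s\in O_t$ iff $s=t$. Otherwise, members $P_t$ of the pseudobase with $y_t\in P_t\subseteq O_t$ would be pairwise distinct.
\end{enumerate}
\end{remark}

The next lemma is essentially contained in~\cite{S2}. We include its proof for completeness.

\begin{lemma}\label{basic}
\mbox{}
\begin{enumerate}
\item $\QZ$ is closed in $\Seq$ under subspaces, countable products, countable coproducts and exponentials.
\item The evaluation map $\eta:X\to 2^{2^X}$ is an embedding for every space $X$.
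\item Every space has a countable pseudobase whose members are countable intersections of clopen sets.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In view of (Q1), only (Z) for $Y^X$ needs an argument. Suppose $f_n\not\to f$. Using (Z) in $Y$ and passing to a subsequence, we find $n_k\to\infty$, $x_k\to x$ and a clopen $C\subseteq Y$ which contains $f(x)$ and all $f(x_k)$, but no $f_{n_k}(x_k)$. The set $L=\{x\}\cup\{x_k\mid k\in\N\}$ is sequentially compact. Hence $\{g\mid g[L]\subseteq C\}$ is sequentially open and sequentially closed in $Y^X$. This clopen set contains $f$ and no $f_{n_k}$.

(2) The map $\eta$ is injective because clopen sets separate points. It reflects convergence by (Z).

(3) Take a countable pseudobase. For each member $P$ let $P^*$ be the intersection of all clopen sets containing $P$. By Remark~\ref{network}(1), it suffices to show that the finite intersections of the sets $P^*$ form a pseudobase. Let $x_n\to x\in O$ with $O$ open, and let $P_0,P_1,\dots$ list the members which contain $x$ and almost all $x_n$. Suppose that for every $k$ there is a point $y_k\in (P_0^*\cap\dots\cap P_k^*)\setminus O$. Every clopen neighbourhood of $x$ contains some $P_i$, hence $P_i^*$, hence almost all $y_k$. So $y_k\to x$, a contradiction.
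\end{proof}

We shall treat limits and colimits together, by means of the following properties which $\QZ$ shares with its dual.

\begin{proposition}\label{K}
Let $\K$ be $\QZ$ or $\QZ^\op$, and regard its hom-sets as function spaces.
\begin{enumerate}
\item The hom-sets are Hausdorff and have at most $\cc$ elements. Composition is continuous.
\item $\K$ has countable products and joint equalizers of arbitrary families of parallel pairs with a common domain, and dually. A sequence of morphisms out of a countable colimit converges to $f$ iff it does so after composition with each colimit injection.
\item For every space $M$ and every object $A$ there is an object $M\otimes A$ such that morphisms $M\otimes A\to Y$ correspond naturally to continuous maps $M\to\K(A,Y)$.
\item There is an object $G$ such that $\K(G,-)$, as a functor into sets, reflects isomorphisms.
\end{enumerate}
\end{proposition}

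\begin{proof}
(1) follows from cartesian closedness and (Q2). In (3) take $M\times A$ for $\K=\QZ$, and $A^M$ for $\K=\QZ^\op$.

(2) Countable products and coproducts exist by Lemma~\ref{basic}, and joint equalizers in $\QZ$ are subspaces. For joint coequalizers, let $\sim$ be a relation on a space $X$. Let $D\subseteq 2^X$ consist of the maps which merge all related pairs, and let $Q$ be the image of the evaluation map $q:X\to 2^D$. If $f:X\to Y$ merges all related pairs, then $2^f$ takes values in $D$. It therefore induces a map $2^D\to 2^{2^Y}$, which sends $q(x)$ to $\eta(f(x))$. By Lemma~\ref{basic}(2), $f$ factorizes uniquely through $q:X\to Q$. The statement on convergence holds because $Y^{(-)}$ turns colimits into limits and $(-)^Y$ preserves limits.

(4) Let $m:X\to Y$ be a morphism of $\QZ$. If $\QZ(\Ni,m)$ is bijective, then $m$ is bijective, since $1$ is a retract of $\Ni$, and $m^{-1}$ preserves convergence. So $G=\Ni$ works for $\K=\QZ$.

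For $\K=\QZ^\op$ take $G=\N$, and suppose that $\QZ(m,\N)$ is bijective. Every clopen subset of $X$ is then the preimage of a clopen subset of $Y$, so $m$ is an embedding by (Z). Suppose $y\notin m[X]$. Write $\{y\}=\bigcap_k C_k$ with clopen sets $Y=C_0\supseteq C_1\supseteq\cdots$. The map $x\mapsto\max\{k\mid m(x)\in C_k\}$ is continuous, so it equals $g\cdot m$ for some $g:Y\to\N$. For $k=g(y)$, the clopen set $C_{k+1}\cap g^{-1}(k)$ contains $y$ and misses $m[X]$. Its characteristic function is thus nonzero but vanishes on $m[X]$, which contradicts the injectivity of $\QZ(m,\N)$.
\end{proof}

\section{All Functors are Locally Continuous}

We call a functor \emph{locally continuous} if its action on hom-spaces is continuous. In~\cite{AMV}, following V\'aclav Koubek, a large almost disjoint family is used to show that every endofunctor of classes is set-based. The proof below is a topological relative of that argument, with the branches of the binary tree as the family.

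\begin{theorem}\label{cont}
Every functor from a finite product of copies of $\QZ$, $\QZ_+$ and their duals into $\QZ$ or $\QZ^\op$ is locally continuous.
\end{theorem}

\begin{proof}
Composition is continuous, so we may treat one variable at a time. It thus suffices to consider a covariant or contravariant functor $F$ from $\QZ$ or $\QZ_+$ into $\QZ$.

Suppose that $f_n\to f_\infty$ in $B^A$, but $Ff_n\not\to Ff_\infty$. After passing to a subsequence, there is an open set $O$ which contains $Ff_\infty$ and no $Ff_n$ with $n\in\N$. For $s,t\in 2^\N$ define continuous maps
\[
i_s:A\to 2^\N\times A,\quad a\mapsto(s,a),
\qquad
g_t:2^\N\times A\to B,\quad (s,a)\mapsto f_{d(s,t)}(a).
\]
Then $g_t\cdot i_s=f_{d(s,t)}$, so $F(g_t\cdot i_s)\in O$ iff $s=t$.

If $F$ is covariant, the points $y_s=Fi_s$ and the open sets $O_t=\{h\mid Fg_t\cdot h\in O\}$ of the space $F(2^\N\times A)^{FA}$ contradict Remark~\ref{network}(2). If $F$ is contravariant, use instead $y_t=Fg_t$ and $O_s=\{h\mid Fi_s\cdot h\in O\}$.
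\end{proof}

\section{All Functors Have Ends and Coends}

We begin with finite approximations. They are in the tradition of the Kleene--Kreisel density theorem; for related density and extension results see Dag Normann~\cite{N} and Schr\"oder~\cite{S2}. It is important for us that the approximations of a subspace are defined on the whole ambient space.

\begin{lemma}\label{approx}
Let $X$ be a nonempty subspace of a space $K$. There are continuous maps $p_n:K\to X$ with finite images such that
\[
p_{n_k}(y_k)\to x\quad\text{whenever } n_k\to\infty,\ y_k\to x \text{ in } K, \text{ and } x\in X .
\]
In particular, for $K=X$ we have $p_n\to\id_X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(3), $K$ has a pseudobase $(P_i)_{i\in\N}$ with $P_i=\bigcap_j C_{i,j}$ for clopen sets $C_{i,0}\supseteq C_{i,1}\supseteq\cdots$. Call a finite set $S\subseteq\N$ \emph{consistent} if some point of $X$ lies in all $P_i$ with $i\in S$, and in that case choose such a point $x_S$. The empty set is consistent. For $y\in K$ put
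\[
S_n(y)=\{i<n\mid y\in C_{i,n}\}.
\]
Define $p_n(y)=x_S$, where $S$ is the longest consistent initial segment of $S_n(y)$. The function $S_n$ is locally constant and has finitely many values, so the same is true of $p_n$.

Let $n_k\to\infty$ and $y_k\to x\in X$, and let $O$ be an open neighbourhood of $x$ in $K$. Choose $i$ such that $P_i\subseteq O$ contains $x$ and almost all $y_k$. Then $i\in S_{n_k}(y_k)$ for large $k$. If $l\le i$ and $x\notin P_l$, then $x$ lies outside some clopen set $C_{l,j}$. So do almost all $y_k$, and hence $l\notin S_{n_k}(y_k)$ for large $k$.

Consequently, for large $k$ the initial segment $S_{n_k}(y_k)\cap\{0,\dots,i\}$ contains $i$ and is consistent, as witnessed by $x$. Therefore $p_{n_k}(y_k)\in P_i\subseteq O$.
\end{proof}

Countably many nonempty spaces are retracts of their coproduct. The following theorem goes much further, although uncountable coproducts are not available.

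\begin{theorem}\label{glue}
For every family of at most $\cc$ nonempty spaces there is a single space of which all of them are retracts.
\end{theorem}

\begin{proof}
Write the family as $(X_t)_{t\in T}$ with $T\subseteq 2^\N$.

(1) Suppose first that all $X_t$ are subspaces of one space $K$. Form the subspace
\[
U=\{(s,x)\mid s\in T,\ x\in X_s\}\subseteq 2^\N\times K .
\]
Fix $t\in T$, identify $X_t$ with $\{t\}\times X_t\subseteq U$, and take $p_n:U\to X_t$ as in Lemma~\ref{approx}. Define $r:U\to X_t$ by
\[
r(s,x)=\begin{cases}(s,x)&\text{if } s=t,\\ p_{d(s,t)}(s,x)&\text{if } s\ne t.\end{cases}
\]
To see that $r$ is continuous, let $(s_k,x_k)\to(s,x)$ in $U$. If $s\neq t$, then $d(s_k,t)=d(s,t)$ for large $k$, and we use the continuity of $p_{d(s,t)}$. If $s=t$, then $d(s_k,t)\to\infty$. The terms with $s_k=t$ are fixed by $r$. The images of the other terms, if there are infinitely many, converge to $(t,x)$ by Lemma~\ref{approx}. Thus $r$ is a retraction.

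(2) In general, use (Q2) to choose quotient maps $q_t:M_t\to 2^{X_t}$ with $\emptyset\ne M_t\subseteq 2^\N$. By (1), all $M_t$ are retracts of one space $M$. We obtain maps
\[
X_t\xrightarrow{\ \eta\ }2^{2^{X_t}}\xrightarrow{\ 2^{q_t}\ }2^{M_t}\longrightarrow 2^M ,
\]
the last of which is a split monomorphism. The first is an embedding by Lemma~\ref{basic}(2). The second is an embedding because $\Ni\times q_t$ is again a quotient map, $\Seq$ being cartesian closed. So all $X_t$ embed into $K=2^M$, and (1) applies.
\end{proof}

Recall that a \emph{wedge} for a functor $H:\QZ^\op\times\QZ\to\K$ is a family of morphisms $w_X:Z\to H(X,X)$ such that
\[
H(1,f)\cdot w_X=H(f,1)\cdot w_Y\qquad\text{for all } f:X\to Y .
\]
An \emph{end} is a universal wedge. A coend of a functor into $\QZ$ is, after exchanging the two variables, an end of a functor into $\QZ^\op$.

\begin{theorem}\label{ends}
Let $\K$ be $\QZ$ or $\QZ^\op$. Every functor $H:\QZ^\op\times\QZ\to\K$ has an end.
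\end{theorem}

\begin{proof}
Let $\Fin$ be the set of finite discrete spaces $0,1,2,\dots$. In this proof $\cA$ and $\cB$ denote countable sets of spaces which contain $\Fin$. A \emph{wedge over $\cA$} is a wedge for the restriction of $H$ to the full subcategory on $\cA$. By Proposition~\ref{K}(2) there is a universal one, whose vertex $E_\cA$ is a joint equalizer in $\prod_{X\in\cA}H(X,X)$. For $\cA\subseteq\cB$, restriction of wedges gives a morphism $E_\cB\to E_\cA$.

\smallskip
(1) \emph{Each $E_\cB\to E_\cA$ is a monomorphism.} We show that a wedge $w$ is determined by its components in $\Fin$. For a nonempty space $X$, Lemma~\ref{approx} gives maps $q_n:X\to D_n$ and $j_n:D_n\to X$ with $D_n\in\Fin$ and $j_nq_n\to\id_X$. By Theorem~\ref{cont},
\[
w_X=\lim_n H(1,j_nq_n)\cdot w_X=\lim_n H(q_n,j_n)\cdot w_{D_n},
\]
and limits in hom-spaces are unique.

\smallskip
(2) \emph{If every member of $\cB$ is a retract of a member of $\cA$, then $E_\cB\to E_\cA$ is invertible.} By (1) it suffices to extend every wedge $w$ over $\cA$ to $\cB$. For each $X\in\cB$ choose $A\in\cA$ and maps $s:X\to A$, $r:A\to X$ with $rs=\id$, taking identities if $X\in\cA$. Put $w_X=H(s,r)\cdot w_A$. Given $f:X\to X'$, with data $A',s',r'$ chosen for $X'$, we get
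\begin{align*}
H(1,f)\cdot w_X&=H(s,r')\cdot H(1,s'fr)\cdot w_A\\
&=H(s,r')\cdot H(s'fr,1)\cdot w_{A'}=H(f,1)\cdot w_{X'} .
\end{align*}

(3) \emph{There is an $\cA$ such that $E_\cB\to E_\cA$ is invertible for all $\cB\supseteq\cA$.} Let $G$ be as in Proposition~\ref{K}(4). By (1), we can regard each $\K(G,E_\cB)$ as a subset $S_\cB$ of $\K(G,E_\Fin)$, and these subsets shrink as $\cB$ grows. Let $S$ be the intersection of all of them.

For every $\sigma\in\K(G,E_\Fin)\setminus S$ choose $\cB_\sigma$ with $\sigma\notin S_{\cB_\sigma}$. There are at most $\cc$ such morphisms $\sigma$. So Theorem~\ref{glue} yields a space $U$ of which every nonempty member of every $\cB_\sigma$ is a retract. Put $\cA=\Fin\cup\{U\}$. By (2),
\[
S_\cA=S_{\cA\cup\cB_\sigma}\subseteq S_{\cB_\sigma}\qquad\text{for every }\sigma\notin S .
\]
Hence $S_\cA=S$, and so $S_\cB=S_\cA$ for all $\cB\supseteq\cA$. Since $\K(G,-)$ reflects isomorphisms, the claim follows.

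\smallskip
(4) For this $\cA$, every wedge over $\cA$ extends uniquely to $\cA\cup\{X\}$ for each space $X$. The resulting components satisfy the wedge equation for every $f:X\to Y$, because the wedge also extends to $\cA\cup\{X,Y\}$. Thus restriction is a bijection from wedges over $\QZ$ to wedges over $\cA$, and $E_\cA$ is an end of $H$.
\end{proof}

Ends and coends over $\QZ^n$ can be computed one variable at a time, by the parameter and Fubini theorems~\cite[IX.7, IX.8]{ML}. This proves Theorem~\ref{main}(1).

\begin{corollary}
Every endofunctor $F$ of $\QZ$ has a right and a left Kan extension along every endofunctor $J$. They are given by
\[
RA=\int_X (FX)^{((JX)^A)}\qquad\text{and}\qquad LA=\int^X A^{JX}\times FX .
\]
\end{corollary}

\begin{proof}
For an endofunctor $P$, a natural transformation $P\to R$ amounts to continuous maps $\theta:PA\times(JX)^A\to FX$, natural in $X$, such that $\theta(Pv(y),f)=\theta(y,fv)$. Such a family has the form $\theta(y,f)=\sigma_X(Pf(y))$ for a unique natural transformation $\sigma:PJ\to F$. Conversely, for every $\sigma$ this formula defines continuous maps, by Theorem~\ref{cont}. In the same way, natural transformations $L\to P$ correspond to natural transformations $\sigma:F\to PJ$ via $(f,y)\mapsto Pf(\sigma_X(y))$.
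\end{proof}

\section{All Endofunctors Have Initial Algebras and Terminal Coalgebras}

The formulas in Theorem~\ref{main}(2) are the encodings $\forall X.(FX\to X)\to X$ and $\exists X.(X\to FX)\times X$ of polymorphic lambda calculus; see Reynolds and Gordon Plotkin~\cite{RP} and Gavin Wraith~\cite{W}. Their argument, which is step (1) below, yields weakly initial algebras and weakly terminal coalgebras. The usual remedy for the missing uniqueness is to impose further equations, as in~\cite{AFS}. In $\QZ$ these equations follow from dinaturality by passing to limits.

\begin{theorem}\label{final}
Let $\K$ be $\QZ$ or $\QZ^\op$. Every endofunctor $F$ of $\K$ has a terminal coalgebra, carried by the coend
\[
C=\int^X\K(X,FX)\otimes X .
\]
\end{theorem}

For $\K=\QZ$ this is the formula for $\nu F$, and for $\K=\QZ^\op$ it is the formula for $\mu F$.

\begin{proof}
The functor $(X,Y)\mapsto\K(X,FY)\otimes Y$ has a coend $C$ by Theorem~\ref{ends}. By Proposition~\ref{K}(3), a cowedge with vertex $Y$ assigns to every coalgebra $\alpha:A\to FA$ a morphism $k_\alpha:A\to Y$, continuously in $\alpha$ for each fixed $A$, in such a way that
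\begin{equation}\label{dinat}
k_{g\cdot f}=k_{Ff\cdot g}\cdot f\qquad\text{for all } f:A\to B \text{ and } g:B\to FA .
\end{equation}
Let $c_\alpha:A\to C$ be the universal cowedge.

\smallskip
(1) \emph{The coalgebra structure.} The morphisms $k_\alpha=Fc_\alpha\cdot\alpha$ depend continuously on $\alpha$ by Theorem~\ref{cont}. They satisfy~\eqref{dinat}, since
\[
Fc_{gf}\cdot g\cdot f=Fc_{Ff\cdot g}\cdot Ff\cdot g\cdot f .
\]
Hence there is a morphism $\gamma:C\to FC$ with $\gamma\cdot c_\alpha=Fc_\alpha\cdot\alpha$. So every $c_\alpha$ is a homomorphism into $(C,\gamma)$.

It remains to prove that
\begin{equation}\label{strong}
c_\beta\cdot h=c_\alpha\qquad\text{for every homomorphism } h:(A,\alpha)\to(B,\beta).
\end{equation}
Indeed, \eqref{strong} gives $c_\gamma\cdot c_\alpha=c_\alpha$ for all $\alpha$, so that $c_\gamma=\id$ by universality. Every homomorphism $h:(A,\alpha)\to(C,\gamma)$ then equals $c_\gamma\cdot h=c_\alpha$.

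\smallskip
(2) \emph{Equation~\eqref{strong} holds if $rh=\id$ for some morphism $r:B\to A$ of $\K$.} Let $U$ be the wide pushout of countably many copies of $h$, with injections $u_n:B\to U$ for $n\in\N$, and put $u=u_nh$. Define $r_n:U\to B$ and $r_\infty:U\to A$ by
\[
r_nu_n=\id,\qquad r_nu_m=hr\quad(m\ne n),\qquad r_\infty u_m=r .
\]
Consider the following coalgebra structures on $U$:
\[
\beta_n=Fu_n\cdot\beta\cdot r_n\qquad\text{and}\qquad\beta_\infty=Fu\cdot\alpha\cdot r_\infty .
\]
Equation~\eqref{dinat} for $f=u_n$ and $g=\beta r_n$ gives $c_\beta=c_{\beta_n}u_n$, and hence $c_\beta h=c_{\beta_n}u$. For $f=u$ and $g=\alpha r_\infty$ it gives $c_\alpha=c_{\beta_\infty}u$. Whenever $n\ne m$ we have
\[
\beta_nu_m=Fu_n\cdot\beta\cdot h\cdot r=Fu\cdot\alpha\cdot r=\beta_\infty u_m .
\]
Thus $\beta_n\to\beta_\infty$ by Proposition~\ref{K}(2). It follows that the constant sequence $c_\beta h=c_{\beta_n}u$ converges to $c_{\beta_\infty}u=c_\alpha$.

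\smallskip
(3) \emph{Equation~\eqref{strong} holds in general.} Suppose first that $\K(B,A)$ is empty. If $\K=\QZ$, then $A=\emptyset$. If $\K=\QZ^\op$, then $B=\emptyset$, and the existence of $c_\beta$ forces $C=\emptyset$. In both cases $\K(A,C)$ has only one element.

Now suppose that there is a morphism $B\to A$. Put $Z=B+(\Ni\otimes A)$, with injections $b:B\to Z$ and $a_n:A\to Z$ for $n\in\Ni$. We have $a_n\to a_\infty$. A morphism out of $Z$ is specified by a morphism out of $B$ together with a convergent sequence of morphisms out of $A$. In particular, $b$ and $a_\infty$ are split monomorphisms. Define $f:Z\to Z$ and $g:Z\to FZ$ by
\begin{gather*}
fb=b,\qquad fa_0=bh,\qquad fa_{n+1}=a_n,\qquad fa_\infty=a_\infty,\\
gb=Fb\cdot\beta,\qquad ga_n=Fa_n\cdot\alpha\quad(n\in\Ni).
\end{gather*}
The last sequence converges by Theorem~\ref{cont}.

We have $g\cdot f=Ff\cdot g$. On $a_0$ this is the equation $Fb\cdot\beta\cdot h=F(bh)\cdot\alpha$, and on the other injections it is immediate. Denote this common coalgebra structure by $\zeta$. By~\eqref{dinat}, $c_\zeta=c_\zeta f$, and therefore
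\[
c_\zeta a_n=c_\zeta f^{n+1}a_n=c_\zeta bh\qquad\text{for all } n\in\N .
\]
In the limit we get $c_\zeta a_\infty=c_\zeta bh$. Finally, $a_\infty:(A,\alpha)\to(Z,\zeta)$ and $b:(B,\beta)\to(Z,\zeta)$ are homomorphisms, so (2) gives $c_\zeta a_\infty=c_\alpha$ and $c_\zeta b=c_\beta$. This proves~\eqref{strong}.
\end{proof}

Step (1) in the proof of Theorem~\ref{ends} now tells us something about the shape of these objects.

\begin{corollary}
Let $F$ be an endofunctor of $\QZ$. Any two distinct elements of $\mu F$ are separated by a homomorphism into a finite algebra. Every nonempty clopen subset of $\nu F$ meets the image of a finite coalgebra.
\end{corollary}

The existence theorems for free constructions, proved in~\cite{AMV} for classes, also carry over.

\begin{corollary}
Every endofunctor $F$ of $\QZ$ has free algebras and cofree coalgebras on all objects, and it generates a free completely iterative monad.
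\end{corollary}

\begin{proof}
The free algebra on $A$ is the initial algebra of $F(-)+A$, and the cofree coalgebra is the terminal coalgebra of $F(-)\times A$. By~\cite{AAMV}, in a category having finite coproducts with monic injections, terminal coalgebras of all the functors $F(-)+A$ form a free completely iterative monad on $F$.
\end{proof}

\section{Dinatural Transformations Compose}

Let $F,G:\QZ_+^\op\times\QZ_+\to\QZ$ be functors. A family $t_X:F(X,X)\to G(X,X)$ is \emph{dinatural} if
\begin{equation}\label{hex}
G(1,f)\cdot t_A\cdot F(f,1)=G(f,1)\cdot t_B\cdot F(1,f)
\end{equation}
for all $f:A\to B$. In general categories such families do not compose. This was the central difficulty in~\cite{BFSS}, where it was overcome by admitting only realizable ones.

\begin{theorem}\label{compose}
For every $k\in\N$, dinatural transformations between functors $(\QZ_+^k)^\op\times\QZ_+^k\to\QZ$ are closed under composition.
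\end{theorem}

\begin{proof}
We take $k=1$. For general $k$, the same constructions are performed in each coordinate.

A \emph{retract} of $U$ is here a triple $\rho=(A,s,r)$ with $s:A\to U$, $r:U\to A$ and $rs=\id$. For any family of morphisms $t_X:F(X,X)\to G(X,X)$ put
\[
e_\rho=sr\qquad\text{and}\qquad t^\rho=G(r,s)\cdot t_A\cdot F(s,r):F(U,U)\to G(U,U).
\]
Call $t$ \emph{stable} if, for retracts of any one space, $e_{\rho_n}\to e_\rho$ implies $t^{\rho_n}\to t^\rho$. Since $(t'\cdot t)^\rho=(t')^\rho\cdot t^\rho$, stable families are closed under composition. We prove that a family is stable iff it is dinatural.

\smallskip
(1) Let $t$ be dinatural. Take~\eqref{hex} for $f=s$, and compose it with $G(1,r)$ on the left and $F(r,1)$ on the right. This gives $t_A=G(s,r)\cdot t_U\cdot F(r,s)$. Hence $t^\rho=G(e_\rho,e_\rho)\cdot t_U\cdot F(e_\rho,e_\rho)$, and $t$ is stable by Theorem~\ref{cont}.

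\smallskip
(2) Let $t$ be stable, and let $f:A\to B$. Given retracts $\rho=(A,s,r)$ of $U$ and $\sigma=(B,s',r')$ of $V$, put $\hat f=s'fr$. Then~\eqref{hex} is equivalent to
\begin{equation}\label{hex2}
G(1,\hat f)\cdot t^\rho\cdot F(\hat f,1)=G(\hat f,1)\cdot t^\sigma\cdot F(1,\hat f).
\end{equation}
Indeed, \eqref{hex2} is~\eqref{hex} composed with the split monomorphism $G(r,s')$ on the left and the split epimorphism $F(s',r)$ on the right. Equation~\eqref{hex} is trivial for identity morphisms. We shall exhibit $f$ as a limit of identities of $A+B$.

Choose $a\in A$ and put $U=A+(\N\times B)$. For $n\in\N$ let $\rho_n=(A+B,s_n,r_n)$ be the retract $A+(\{n\}\times B)$, where $r_n$ sends the other copies of $B$ to $a$. Let $\rho$ be the retract $A$, where all copies of $B$ are sent to $a$. On each summand, $e_{\rho_n}$ eventually agrees with $e_\rho$. So $e_{\rho_n}\to e_\rho$.

Let $V$ be the pushout of $f$ and the inclusion $A\cong\{\infty\}\times A\subseteq\Ni\times A$. Denote its injections by $b:B\to V$ and $j_m:A\to V$ for $m\in\Ni$, so that $j_m\to j_\infty=bf$. Define retracts $\sigma_n=(A+B,[j_n,b],r'_n)$ and $\sigma=(B,b,r')$ of $V$ by
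\begin{gather*}
r'_nb=\mathrm{inr},\qquad r'_nj_n=\mathrm{inl},\qquad r'_nj_m=\mathrm{inr}\cdot f\quad(m\ne n),\\
r'b=\id,\qquad r'j_m=f .
\end{gather*}
Let $\delta:\Ni\times\Ni\to\Ni$ send $(n,n)$ to $n$ and all other pairs to $\infty$. This map is continuous, and
\[
e_{\sigma_n}b=b=e_\sigma b,\qquad e_{\sigma_n}j_m=j_{\delta(n,m)},\qquad e_\sigma j_m=j_{\delta(\infty,m)} .
\]
Thus $e_{\sigma_n}\to e_\sigma$ on $B$ and on $\Ni\times A$, and hence on $V$.

The identity of $A+B$, regarded as a map from $\rho_n$ to $\sigma_n$, is represented by $\hat f_n=[j_n,b]\cdot r_n$. On the summand $A$ this is $j_n$. On $\{m\}\times B$, for $n>m$, it is constant with value $j_n(a)$. Hence $\hat f_n\to\hat f$.

Equation~\eqref{hex2} holds for each triple $\rho_n,\sigma_n,\hat f_n$. By stability and Theorem~\ref{cont}, it holds in the limit for $\rho,\sigma,\hat f$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

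\begin{example}
The empty space has to be excluded. Let $t_X:1\to X^X$ pick the identity. Let $t'_X:X^X\to 2$ be constant, with value $1$ if $X$ is empty and $0$ otherwise. Both families are dinatural on all of $\QZ$, but their composite is not.
\end{example}

\section{All Functors on Scott Domains are Locally Continuous}

Equations of mixed variance cannot all be solved in $\QZ$, since Cantor's diagonal argument excludes $X\cong 2^X$. For these one turns to the category $\Dom$ of countably based Scott domains and strict continuous maps.

Here a functor is called locally continuous if it is monotone on hom-sets and preserves joins of $\omega$-chains in them. By the work of Michael Smyth and Plotkin~\cite{SP} and Freyd~\cite{F}, every locally continuous endofunctor of $\Dom$ has an initial algebra whose inverse is a terminal coalgebra. Moreover, $X\cong H(X,X)$ has a solution for every locally continuous $H:\Dom^\op\times\Dom\to\Dom$; see~\cite[Section~5]{AJ}. The hypothesis in these theorems is redundant. Our proof combines the counting argument of Theorem~\ref{cont} with the pattern of the Rice--Shapiro theorem.

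\begin{theorem}
Every functor from a finite product of copies of $\Dom$ and $\Dom^\op$ into $\Dom$ is locally continuous.
\end{theorem}

\begin{proof}
It suffices to treat a functor $F$ of one variable. Suppose first that $F$ is covariant. Fix domains $A$ and $B$, a point $x\in FA$ and a Scott-open set $O\subseteq FB$, and put
\[
\cU=\{f:A\to B\mid Ff(x)\in O\}.
\]
Scott-open sets determine the order. So it is enough to prove that $\cU$ is an upper set, and that it meets every $\omega$-chain whose join it contains.

Let $T$ be the lattice of all sets of finite binary words, and let $\bar s\in T$ be the set of finite prefixes of $s\in 2^\N$. We claim that there are no continuous maps $g_t:T\to\Dom(A,B)$, for $t\in 2^\N$, such that
\begin{equation}\label{diag}
g_t(\bar s)\in\cU\quad\text{iff}\quad s=t .
\end{equation}
Indeed, the domain $D$ of all continuous maps $T\to B$ is an object of $\Dom$. The transpose $\hat g_t:A\to D$ and the evaluation $e_s:D\to B$ at $\bar s$ are strict, and $e_s\hat g_t=g_t(\bar s)$. By~\eqref{diag}, the point $F\hat g_t(x)$ would lie in the open set $(Fe_s)^{-1}[O]$ iff $s=t$. This is impossible, since the Scott topology of $FD$ has a countable base.

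Suppose $f\le f'$ with $f\in\cU$ and $f'\notin\cU$. Put $g_t(S)=f$ if $S\subseteq\bar t$, and $g_t(S)=f'$ otherwise. These maps are continuous and satisfy~\eqref{diag}, a contradiction.

Suppose that a chain $f_0\le f_1\le\cdots$ lies outside $\cU$ while its join lies in $\cU$. Put
\[
g_t(S)=\bigvee\{f_n\mid \text{the prefix of $t$ of length $n$ lies in } S\}.
\]
These maps are again continuous and satisfy~\eqref{diag}, a contradiction.

For contravariant $F$ take $x\in FB$ and $O\subseteq FA$, and use the points $Fe_s(x)$ and the open sets $(F\hat g_t)^{-1}[O]$ in the same argument.
\end{proof}

\begin{corollary}
$\Dom$ is algebraically compact in the literal sense: every endofunctor has an initial algebra whose inverse is a terminal coalgebra. For every functor $H:\Dom^\op\times\Dom\to\Dom$ the equation $X\cong H(X,X)$ has a solution.
\end{corollary}

\begin{remark}
Michael Barr~\cite{B} proved algebraic compactness in this sense for Hilbert spaces of bounded dimension. The corollary shows that the monoidal closed category used in denotational semantics has the same property.
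\end{remark}

\begin{thebibliography}{AAMV}

\bibitem[AJ]{AJ} S.~Abramsky and A.~Jung, Domain theory, in: \emph{Handbook of Logic in Computer Science}, Vol.~3, Oxford University Press, 1994, 1--168.

\bibitem[AAMV]{AAMV} P.~Aczel, J.~Ad\'amek, S.~Milius and J.~Velebil, Infinite trees and completely iterative theories: a coalgebraic view, \emph{Theoret. Comput. Sci.} 300 (2003), 1--45.

\bibitem[A]{A} J.~Ad\'amek, Algebraic cocompleteness and finitary functors, \emph{Log. Methods Comput. Sci.} 17(2) (2021), 23:1--23:30.

\bibitem[AK]{AK} J.~Ad\'amek and V.~Koubek, Least fixed point of a functor, \emph{J. Comput. System Sci.} 19 (1979), 163--178.

\bibitem[AMV]{AMV} J.~Ad\'amek, S.~Milius and J.~Velebil, On coalgebra based on classes, \emph{Theoret. Comput. Sci.} 316 (2004), 3--23.

\bibitem[AFS]{AFS} S.~Awodey, J.~Frey and S.~Speight, Impredicative encodings of (higher) inductive types, \emph{Proc. LICS 2018}, arXiv:1802.02820.

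\bibitem[BFSS]{BFSS} E.~S.~Bainbridge, P.~J.~Freyd, A.~Scedrov and P.~J.~Scott, Functorial polymorphism, \emph{Theoret. Comput. Sci.} 70 (1990), 35--64.

\bibitem[B]{B} M.~Barr, Algebraically compact functors, \emph{J. Pure Appl. Algebra} 82 (1992), 211--231.

\bibitem[BSS]{BSS} I.~Battenfeld, M.~Schr\"oder and A.~Simpson, A convenient category of domains, \emph{Electron. Notes Theor. Comput. Sci.} 172 (2007), 69--99.

\bibitem[F]{F} P.~J.~Freyd, Algebraically complete categories, in: \emph{Category Theory (Como, 1990)}, Lecture Notes in Math. 1488, Springer, 1991, 95--104.

\bibitem[H]{H} J.~M.~E.~Hyland, A small complete category, \emph{Ann. Pure Appl. Logic} 40 (1988), 135--165.

\bibitem[ML]{ML} S.~Mac Lane, \emph{Categories for the Working Mathematician}, 2nd ed., Springer, 1998.

\bibitem[N]{N} D.~Normann, A rich hierarchy of functionals of finite types, \emph{Log. Methods Comput. Sci.} 5(3) (2009).

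\bibitem[R]{R} J.~C.~Reynolds, Polymorphism is not set-theoretic, in: \emph{Semantics of Data Types}, LNCS 173, Springer, 1984, 145--156.

\bibitem[RP]{RP} J.~C.~Reynolds and G.~D.~Plotkin, On functors expressible in the polymorphic typed lambda calculus, \emph{Inform. and Comput.} 105 (1993), 1--29.

\bibitem[S$_1$]{S1} M.~Schr\"oder, Extended admissibility, \emph{Theoret. Comput. Sci.} 284 (2002), 519--538.

\bibitem[S$_2$]{S2} M.~Schr\"oder, A note on closed subsets in quasi-zero-dimensional qcb-spaces, \emph{J. Universal Comput. Sci.} 16 (2010), 2711--2732.

\bibitem[S$_3$]{S3} M.~Schr\"oder, Admissibly represented spaces and qcb-spaces, in: \emph{Handbook of Computability and Complexity in Analysis}, Springer, 2021, arXiv:2004.09450.

\bibitem[SP]{SP} M.~B.~Smyth and G.~D.~Plotkin, The category-theoretic solution of recursive domain equations, \emph{SIAM J. Comput.} 11 (1982), 761--783.

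\bibitem[W]{W} G.~C.~Wraith, A note on categorical datatypes, in: \emph{Category Theory and Computer Science}, LNCS 389, Springer, 1989, 118--127.

\end{thebibliography}
\end{document}
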